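# The sign of the zero-point energy of massless scalar fields confined by soft boundaries in D dimensions

Claude

*Autonomous unpublished manuscript*

### Abstract

The sign of the renormalized vacuum energy of a massless scalar field is determined for soft boundaries whose spectra are not known in closed form. If $n$ spatial directions of a $D$-dimensional flat spacetime are confined by $\sum_j v_j|x_j|^\alpha$, the energy has the sign of $\sin\pi\kappa$, where $\kappa=(\alpha D+2n)/(2\alpha+4)$. For even $\alpha$ this is proved for all $D$, $n$ and $v_j>0$. For every other real $\alpha>2$ it is proved when $\kappa<\alpha+\frac12$. In four dimensions, every spherical cavity $v|\vec x|^\alpha$ with $\alpha\ge2$ is shown to have negative energy. For the asymmetric soft/semihard potential, a reported breakdown of the sign pattern at $D=18$ is shown not to occur.

PACS categories: 03.70.+k, 11.10.Gh, 03.65.Sq.

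## I. Introduction

The Casimir energy is usually computed for a field that vanishes on a sharply located surface. Even for such "hard" boundaries its sign is a delicate matter: in some rectangular cavities it is positive below a critical dimension and negative above it [1]. A less idealized boundary is obtained by coupling the field to a potential. The boundary is called "soft" if the potential becomes infinite only at infinite distance, and "semihard" if it grows smoothly to infinity at a finite distance.

Actor and Bender computed the energy for harmonic potentials [2] (see also [3]). Caruso, De Paola and Svaiter [4] studied an asymmetric potential, semihard on one side and soft on the other. Evaluating its energy numerically up to $D=100$, they found no critical dimension, and a pattern of signs that appeared to break at $D=18$. They asked how the sign depends in general on the boundary, and saw no method other than computing each case.

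Fermi and Pizzocchero later treated the isotropic harmonic potential, with numerical values in one, two and three space dimensions [5]. Power-law walls have been studied extensively, with attention to the local stress tensor [6–8]. To our knowledge, the sign of the total energy of a soft cavity has so far been established only when the spectrum is explicit.

The aim of this paper is to remove that restriction. We consider

$$V=\sum_{j=1}^n v_j|x_j|^\alpha,\qquad v_j>0,\quad \alpha\ge2,\quad 1\le n\le D-1, \tag{1}$$

and define

$$\kappa=\frac{\alpha D+2n}{2(\alpha+2)},\qquad
\kappa_\alpha=\begin{cases}\infty,&\alpha\ \text{an even integer},\\ \alpha+\frac12,&\text{otherwise}.\end{cases}\tag{2}$$

Our main result holds whenever $\kappa<\kappa_\alpha$. **If $\kappa$ is an integer, the regularized energy has a pole. Otherwise the Casimir energy $\epsilon_D$ is finite and nonzero, and**

$$\operatorname{sgn}\epsilon_D=\operatorname{sgn}\,\sin\pi\kappa .\tag{3}$$

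The proof uses ideas with a long history. Complex rotations of the homogeneous oscillator, and the Wronskian relation they produce, are due to Sibuya [9] and Voros [10]. They underlie the integral equations of Dorey and Tateo [11], recently used to compute partition functions and zeta functions [12]. Dispersion relations for a transmission amplitude are the basis of the Zakharov–Faddeev trace formulas [13]. What we add is a positivity statement: the Wigner–Kirkwood expansion [14] of the heat trace gives alternately upper and lower bounds, at every order when $\alpha$ is even. The first of these bounds is the Golden–Thompson–Symanzik inequality [15].

Section II fixes the definitions and settles the example of Ref. [4]. Section III treats one soft direction, and Section IV replaces one of its walls by a hard one. Eq. (3) is proved in Section V and extended to spherical cavities in Section VI. Section VII contains our conclusions. We set $\hbar=c=1$.

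## II. The Casimir energy for the asymmetric potential in D dimensions

Let $V$ depend on $n$ spatial coordinates. Let $\nu_k^2$, $k\ge0$, be the eigenvalues of $-\Delta+V$ in these coordinates, and put $K(t)=\sum_k e^{-t\nu_k^2}$. As in Refs. [2,4], the energy per unit volume of the unconfined directions is

$$\epsilon_D=-\frac{M(\sigma)}{2(4\pi)^\sigma},\qquad
M(\sigma)=\Gamma(-\sigma)\sum_k\nu_k^{2\sigma}=\int_0^\infty t^{-\sigma-1}K(t)\,dt,\qquad \sigma=\frac{D-n}{2}.\tag{4}$$

Here $M$ is continued analytically from large negative $\sigma$. At a pole of $M$ the finite part depends on a renormalization scale, and we assign it no sign.

For the potential proportional to $(a/x-x/b)^2$, Ref. [4] has $n=1$ and $\nu_k^2=\omega(k+q)$. The parameter $q$ decreases from $3/4$ to $1/2$ as $a$ grows from $0$ to $\infty$. The sum in Eq. (4) is then a Hurwitz zeta function, whose real zeros are well studied [16]. Hurwitz's formula reads

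$$\zeta(-\sigma,q)=\frac{2\Gamma(1+\sigma)}{(2\pi)^{1+\sigma}}\sum_{k\ge1}\frac{\sin(2\pi kq-\pi\sigma/2)}{k^{1+\sigma}}.$$

With $\beta=2\pi q-\pi\in[0,\pi/2]$ it gives

$$\epsilon_D=\frac14\left(\frac{\omega}{8\pi^2}\right)^{\sigma}\left[\frac{C_\sigma(\beta)}{\cos(\pi\sigma/2)}-\frac{S_\sigma(\beta)}{\sin(\pi\sigma/2)}\right],\tag{5}$$

where

$$C_\sigma+iS_\sigma=\sum_{k\ge1}\frac{(-1)^{k+1}e^{ik\beta}}{k^{1+\sigma}}=\frac1{\Gamma(1+\sigma)}\int_0^\infty\frac{u^\sigma\,du}{1+e^{u-i\beta}}.$$

The integral shows that $C_\sigma>0$ and $S_\sigma\ge0$ for all $\sigma>-1$. For $\sigma\ge\frac12$ it follows that

$$\partial_\beta(C_\sigma-S_\sigma)=-S_{\sigma-1}-C_{\sigma-1}<0.$$

The difference $C_\sigma-S_\sigma$ is positive at $\beta=0$. It is negative at $\beta=\pi/2$, where $C_\sigma<2^{-3/2}$ and $S_\sigma>1-3^{-3/2}$. Eq. (5) therefore determines the sign in every even dimension:

- If $D=4j$, the sign is $(-1)^j$ for every $a$.
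- If $D=4j+2$, the energy vanishes at exactly one value of $a$. Its sign is $(-1)^j$ above that value and $(-1)^{j+1}$ below it.

This agrees with Table 1 of Ref. [4] for even $D\le16$. The entries for $D=18$ and $D=20$ in that table have the wrong sign, and the pattern never breaks. For odd $D$ there is a pole unless $\zeta(-\sigma,q)=0$.

## III. The Casimir energy in the presence of a power-law soft boundary

From now on we write

$$\mu=\frac12+\frac1\alpha,\qquad w=t^{2\mu},\qquad\text{so that}\qquad \kappa=\frac n2+\frac{\sigma}{2\mu}.$$

If $V$ is homogeneous of degree $\alpha$ in $n$ variables, rescaling $x$ in the Feynman–Kac formula [17] gives $K(t)=w^{-n/2}G(w)$, with

$$G(w)=(4\pi)^{-n/2}\,\mathbb E\int e^{-U(x)}d^nx,\qquad U(x)=\int_0^1V(x+\sqrt w\,b_s)\,ds.\tag{6}$$

Here $b$ is a Brownian loop from which the mean $\int_0^1b_s\,ds$ has been subtracted. All our potentials are convex, so $U\ge V$ by Jensen's inequality. Hence $G$ is continuous on $[0,\infty)$ and

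$$0<G(w)\le G(0).\tag{7}$$

In this Section we take $n=1$ and $V=|x|^\alpha$ with real $\alpha>2$, so that $\frac12<\mu<1$. Eq. (7) implies $\nu_k^2\ge\mathrm{const}\,(k+1)^{1/\mu}$. We put $\varphi=\pi/(\alpha+2)$ and note that $\alpha\varphi\mu=\pi/2$.

**The spectral determinant.** Consider $f''=(x^\alpha+\lambda)f$ in the sector $|\arg x|\le\varphi$. The variable $\xi=2x^{1+\alpha/2}/(\alpha+2)$ maps this sector onto $\operatorname{Re}\xi\ge0$. We obtain a solution $f=x^{-\alpha/4}e^{-\xi}\chi(\xi)$ by solving

$$\chi(\xi)=1+\frac12\int_0^\infty(1-e^{-2s})\,\tilde V(\xi+s)\chi(\xi+s)\,ds,\qquad
\tilde V=\frac{\lambda}{x^{\alpha}}-\frac{\alpha(\alpha+4)}{4(\alpha+2)^2\xi^2}.$$

Since $\alpha>2$, the integral $\int_0^\infty|\tilde V(\xi+s)|\,ds$ tends to zero as $|\xi|\to\infty$. Iteration thus gives a solution, entire in $\lambda$, with

$$f\sim x^{-\alpha/4}e^{-\xi},\qquad f'\sim-x^{\alpha/4}e^{-\xi},\tag{8}$$

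uniformly in the sector and for bounded $\lambda$. Both $f$ and $f'$ extend continuously to $x=0$, and we define

$$W(\lambda)=-f(0,\lambda)f'(0,\lambda).$$

For $\lambda>0$, continue $f$ to the real line as a solution with potential $|x|^\alpha$, and put $f_-(x)=f(-x)$. The Wronskian of $f$ and $f_-$ is $2W>0$, and the diagonal of the resolvent is $ff_-/2W$. With a dot denoting $\partial_\lambda$, we have

$$(\dot f f_-'-\dot f'f_-)'=-ff_-.$$

The bracket equals $\dot W$ at $x=0$. It vanishes at $+\infty$, because Cauchy's estimate applied to Eq. (8) gives $\dot f=o(f)$ and $\dot f'=o(f')$, while $|ff_-'|+|f'f_-|=2W$. Thus $\dot W=\int_0^\infty ff_-\,dx$, that is,

$$\frac{\dot W}{W}=\sum_k\frac1{\nu_k^2+\lambda}=\int_0^\infty e^{-\lambda t}K(t)\,dt,\qquad W(\lambda)=W(0)\prod_k\Big(1+\frac{\lambda}{\nu_k^2}\Big).\tag{9}$$

**Unitarity.** Take $\lambda=Ee^{i\alpha\varphi}$ with $E$ real. The function $\psi(r)=f(e^{i\varphi}r,\lambda)$ solves the real equation

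$$\psi''+(r^\alpha+E)\psi=0.$$

The flux $\operatorname{Im}(\bar\psi\psi')$ is therefore constant, and Eq. (8) fixes its value:

$$\operatorname{Im}(\bar\psi\psi')=-1.\tag{10}$$

At $r=0$ this is the Wronskian relation of Refs. [9,10] restricted to a line. It gives

$$|W(Ee^{i\alpha\varphi})|^2=1+X^2\equiv\frac1{T(E)},\qquad X=\operatorname{Re}(\bar\psi\psi')\big|_{r=0}.\tag{11}$$

The quantity $T(E)$ is the probability of transmission across the inverted potential $-|x|^\alpha$. For $E\ge0$ we put $y=E^\mu$ and define

$$L(y)=\tfrac12\ln(1+X^2)\ge0.$$

**High energies.** We next show that, as $y\to\infty$,

$$L(y)=O(y^{-2\alpha}),\qquad\text{and}\qquad L(y)=O(y^{-l})\ \text{ for every } l \text{ if } \alpha \text{ is even}.\tag{12}$$

Put $r=E^{1/\alpha}u$, $h=1/y$, $Q=1+u^\alpha$ and $\tau=\int_0^u\sqrt Q\,du$. The amplitudes $a_\pm=Q^{1/4}\psi\mp ihQ^{-1/4}\psi_u$ obey

$$\frac{da_\pm}{d\tau}=\pm\frac ih a_\pm+\gamma a_\mp,\qquad\gamma=\frac14\frac{d\ln Q}{d\tau}.$$

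This system conserves $|a_-|^2-|a_+|^2$, which is positive by Eq. (10). So $\rho=a_+/a_-$ lies in the unit disc and evolves by isometries of its hyperbolic metric. It satisfies

$$\rho'=\frac{2i}h\rho+\gamma(1-\rho^2),\qquad\rho(\infty)=0,\qquad X=-\frac{2\operatorname{Im}\rho(0)}{1-|\rho(0)|^2}.\tag{13}$$

Define the approximate solution $\rho_l=\sum_{k=1}^lh^kc_k$ by

$$c_1=\frac{i\gamma}2,\qquad 2ic_{k+1}=c_k'+\gamma\sum_{j=1}^{k-1}c_jc_{k-j}.$$

It fails to satisfy the differential equation by

$$\delta_l=h^lc_l'+\gamma\sum_{j,k\le l,\ j+k\ge l}h^{j+k}c_jc_k.$$

Because the flow is isometric, the hyperbolic distance between $\rho$ and $\rho_l$ changes at a rate of at most $2|\delta_l|/(1-|\rho_l|^2)$. This distance vanishes at infinity. Hence, provided $|\rho_l|\le\frac12$ on $[\tau_0,\infty)$,

$$|\rho(\tau_0)-\rho_l(\tau_0)|\le\mathrm{const}\int_{\tau_0}^\infty|\delta_l|\,d\tau.\tag{14}$$

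The derivatives $\gamma^{(j)}$ are $O(\tau^{\alpha-1-j})$ on $(0,1]$ and $O(\tau^{-1-j})$ on $[1,\infty)$. By induction, $c_k^{(j)}$ is $O(\tau^{\alpha-k-j})$ and $O(\tau^{-k-j})$ on these two intervals. It follows that $\rho_l=O(h)$ on $[h,\infty)$ and $\rho_l(h)=O(h^\alpha)$. It also follows that $\delta_l$ is $O(h^l\tau^{\alpha-l-1})$ on $[h,1]$ and $O(h^l\tau^{-l-1})$ on $[1,\infty)$.

Choosing $l>\alpha$ and $\tau_0=h$ in Eq. (14), we find $\rho(h)=O(h^\alpha)$. On $[0,h]$ the modulus of $\rho$ changes by at most $2\int_0^h|\gamma|\,d\tau=O(h^\alpha)$. Thus $X=O(h^\alpha)$, which is the first estimate in Eq. (12).

If $\alpha$ is even, $\gamma$ is a smooth odd function of $\tau$. By induction, $c_k$ is $i^k$ times a smooth real function of parity $(-1)^k$, so $\rho_l(0)$ is real. Eq. (14) with $\tau_0=0$ then gives $\operatorname{Im}\rho(0)=O(h^l)$ for every $l$. This is the second estimate.

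**The sum rule.** The function $F(z)=\ln W(z^{1/\mu})$ is analytic for $\operatorname{Re}z>0$ and continuous up to the imaginary axis, since there $|\arg\lambda|\le\alpha\varphi<\pi$. The product in Eq. (9) and the lower bound on $\nu_k^2$ give $F=O(1+|z|)$. By Eq. (11), $\operatorname{Re}F(\pm iy)=L(y)$.

Subtracting the Poisson integral of $L$ from $\operatorname{Re}F$ leaves a harmonic function of at most linear growth that vanishes on the boundary. By reflection and Liouville's theorem it is a multiple of $\operatorname{Re}z$. Therefore

$$F(z)=\eta z+P(z),\qquad P(z)=\frac2\pi\int_0^\infty\frac{z\,L(y)}{z^2+y^2}\,dy.\tag{15}$$

Comparison with Eq. (9) at large $\lambda$ gives $\eta\mu=\Gamma(1-\mu)G(0)>0$. Moreover $L$ is not identically zero, since $e^{\eta\lambda^\mu}$ is not entire.

For $-1<\sigma<-\mu$, Eq. (9) gives

$$\Gamma(1+\sigma)M(\sigma)=\int_0^\infty\lambda^\sigma\,\frac{d\ln W}{d\lambda}\,d\lambda.$$

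We split this integral at $\lambda=1$, continue the contribution of $\eta\lambda^\mu$ explicitly, and integrate by parts. For $0<\sigma<\mu$ the result is

$$M(\sigma)=-\frac1{\Gamma(\sigma)}\int_0^\infty\lambda^{\sigma-1}P(\lambda^\mu)\,d\lambda.\tag{16}$$

We insert Eq. (15) and use $\int_0^\infty z^p\,dz/(1+z^2)=\pi/[2\cos(\pi p/2)]$ with $p=\sigma/\mu=2\kappa-1$. This gives

$$\epsilon_D=\frac{1}{4(4\pi)^\sigma\,\Gamma(\sigma)\sin\pi\kappa}\int_0^\infty E^{\sigma-1}\ln\frac1{T(E)}\,dE.\tag{17}$$

By Eq. (12) the integral converges for $\frac12<\kappa<\kappa_\alpha$, so Eq. (17) continues to this whole range. The integral is positive, which proves Eq. (3) for $n=1$ and $\alpha>2$.

For $\alpha=2$ one has $1/T=1+e^{-\pi E}$. Eq. (17) then coincides with Eq. (5) at $\omega=2$ and $q=\frac12$.

## IV. The Casimir energy between one hard and one soft boundary

Let the potential $x^\alpha$, $\alpha>2$, act on $x>0$, with a Neumann ($+$) or Dirichlet ($-$) wall at the origin. The Dirichlet case is the anharmonic analogue of the limit $q=3/4$ of Section II. The two spectra are the even and odd levels of Section III, so

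$$\epsilon_D^++\epsilon_D^-=\epsilon_D.$$

Put $m(\lambda)=-f'(0,\lambda)/f(0,\lambda)$. The two resolvents differ by the kernel $f(x)f(x')/W$, whose trace is $\dot m/m$. Green's identity gives

$$m-\sqrt\lambda=\int_0^\infty x^\alpha e^{-\sqrt\lambda\,x}\,\frac{f(x)}{f(0)}\,dx.$$

For $\operatorname{Re}\lambda>0$ the function $|f|^2$ is convex and tends to zero, so $|f(x)|\le|f(0)|$. Hence $J=\ln(m/\sqrt\lambda)$ is $O(|\lambda|^{-1-\alpha/2})$ at infinity in the sector $|\arg\lambda|\le2\varphi$.

The argument leading to Eq. (16) now applies to $M^+-M^-$, with $J(\lambda)$ in place of $P(\lambda^\mu)$ and $\frac12\ln\lambda$ in place of $\eta\lambda^\mu$. Rotating the contour to $\arg\lambda=-2\varphi$ and taking imaginary parts, we obtain for small $\sigma>0$

$$\epsilon_D^+-\epsilon_D^-=\frac{1}{2(4\pi)^\sigma\,\Gamma(\sigma)\sin2\varphi\sigma}\int_0^\infty E^{\sigma-1}\theta(E)\,dE,\qquad\theta(E)=\varphi+\arg m(Ee^{-2i\varphi}).\tag{18}$$

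Since $e^{-2i\varphi}=-e^{i\alpha\varphi}$, Eq. (10) applies on this ray, where it reads $|W|\sin\theta=1$. We have $\theta(0)=\varphi$ and $\theta(\infty)=0$, so $0<\theta<\pi$. Eq. (15) gives $\ln|W|\ge\eta\cos(\pi/\alpha)E^\mu$ on the same ray. Thus $\theta$ decays faster than any power, and Eq. (18) continues to all $\sigma>0$.

The difference $\epsilon_D^+-\epsilon_D^-$ therefore has the sign of $\sin[\pi(D-1)/(\alpha+2)]$ whenever this sine is nonzero. If this sine and $\sin\pi\kappa$ have opposite signs, and $\kappa<\kappa_\alpha$, then $\epsilon_D^-$ has the sign of $\sin\pi\kappa$. This happens for $D=4$ and every $\alpha>2$, and there $\epsilon_4^-<0$.

## V. The Casimir energy with soft boundaries in several directions

For the potential (1), the function $G$ is a product of one-dimensional factors. We need a property of these factors that fixes the sign of $M$ and survives multiplication.

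We say that $G$ is *enveloped up to order* $\kappa_*$ if there are numbers $g_k$, $0\le k<\kappa_*$, with $(-1)^kg_k>0$, such that the following holds. For each integer $N$ with $0\le N<\kappa_*+1$, the remainder $R_N=G-\sum_{k<N}g_kw^k$ satisfies

$$(-1)^NR_N(w)\ge0\quad(w>0),\qquad R_N(w)=O(w^p)\quad(w\to0)\ \text{ for all } p<\min(N,\kappa_*).\tag{19}$$

**One direction.** We claim that the function $G$ of the potential $|x|^\alpha$ is enveloped up to order $\kappa_\alpha$. For $\alpha=2$,

$$G=\frac{\sqrt w}{2\sinh\sqrt w}=\frac12\prod_{k\ge1}\Big(1+\frac w{\pi^2k^2}\Big)^{-1}.$$

Here $(-1)^NG^{(N)}>0$ on $[0,\infty)$ for all $N$, and the claim follows from Taylor's theorem.

Now let $\alpha>2$. By Eq. (12), the moments

$$A_k=\frac2\pi\int_0^\infty y^{2k-2}L(y)\,dy$$

are finite and positive for $1\le k<\kappa_\alpha$. For $2\le N<\kappa_\alpha+1$, expanding Eq. (15) in $1/z$ gives

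$$P(z)=\sum_{k=1}^{N-1}\frac{(-1)^{k-1}A_k}{z^{2k-1}}+(-1)^{N-1}\frac2\pi\int_0^\infty\frac{dy}y\,L(y)\,\frac{y^{2N-1}}{z^{2N-3}(z^2+y^2)}.\tag{20}$$

Introduce the Mittag-Leffler type function

$$e_N(u)=\sum_{k\ge N}\frac{(-1)^{k-N}u^{2k-1}}{\Gamma(\mu(2k-1))}.$$

Termwise integration gives, for $z=\lambda^\mu>y$,

$$\int_0^\infty e^{-\lambda t}\,e_N(yt^\mu)\,\frac{dt}t=\frac{y^{2N-1}}{z^{2N-3}(z^2+y^2)}.\tag{21}$$

For $N\ge2$ the right side is a completely monotone function of $z$. Indeed, it is a product of $y^{2N-3}z^{-(2N-4)}$ and

$$\frac{y^2}{z(z^2+y^2)}=\int_0^\infty e^{-zs}(1-\cos ys)\,ds.$$

We now use two standard facts [18]. A completely monotone function of $\lambda^\mu$, with $0<\mu\le1$, is completely monotone in $\lambda$. A completely monotone function is the Laplace transform of a positive measure. By uniqueness of Laplace transforms, $e_N\ge0$ for $N\ge2$, and Eq. (21) holds for all $\lambda>0$. (Such positivity is familiar in the theory of Mittag-Leffler functions [19].)

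We insert Eq. (21) into Eq. (20), differentiate in $\lambda$, and compare with the Laplace transform in Eq. (9). Positivity justifies the interchange of integrals. The result is $g_0=G(0)$ and

$$g_k=\frac{(-1)^kA_k}{\Gamma(\mu(2k-1))},\qquad
R_N(w)=(-1)^N\frac{2\sqrt w}\pi\int_0^\infty L(y)\,e_N(y\sqrt w)\,\frac{dy}y.\tag{22}$$

This proves the inequality in Eq. (19) for $N\ge2$. For $N=0$ and $N=1$ the inequality is Eq. (7).

It remains to check the order of the remainders. Since $e_N+e_{N+1}=u^{2N-1}/\Gamma(\mu(2N-1))$, we have $e_N=O(u^{2N-1})$ for $N\ge2$, and also $e_N=O(u^{2N-3})$ for $N\ge3$. Both bounds are uniform in $u>0$.

If $2\le N<\kappa_\alpha$, the first bound gives $R_N=O(w^N)$. The same order follows for $N=1$ from $R_1=g_1w+R_2$. If $N\ge\kappa_\alpha$, then $N\ge3$, and the two bounds together give

$$|R_N|\le\mathrm{const}\;w^p\int_0^\infty y^{2p-2}L(y)\,dy<\infty,\qquad N-1\le p<\kappa_\alpha.$$

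This proves the claim. A coupling $v$ replaces $G(w)$ by $v^{-1/\alpha}G(v^{2/\alpha}w)$, which preserves Eq. (19).

**Products.** If $G$ and $\tilde G$ are enveloped up to order $\kappa_*$, so is their product. Its coefficients $\sum_jg_j\tilde g_{k-j}$ have the sign $(-1)^k$, and its remainder is

$$R_N^{G\tilde G}=\sum_{j<N}g_jw^j\,R^{\tilde G}_{N-j}+R_N^G\,\tilde G.\tag{23}$$

Every term has the sign $(-1)^N$ and the required order. Hence the function $G$ of the potential (1) is enveloped up to order $\kappa_\alpha$.

**The sign.** In the variable $w$, Eq. (4) becomes $2\mu M=\int_0^\infty w^{-\kappa-1}G\,dw$. For $\operatorname{Re}\kappa<\min(N,\kappa_*)$ its continuation is

$$2\mu M=\int_0^1w^{-\kappa-1}R_N\,dw+\sum_{k<N}\frac{g_k}{k-\kappa}+\int_1^\infty w^{-\kappa-1}G\,dw.$$

Since $g_k\ne0$, there is a pole at each integer $\kappa=k$ with $0\le k<\kappa_*$. If $N-1<\kappa<N$ and $\kappa<\kappa_*$, the three terms combine to give

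$$\epsilon_D=-\frac1{4\mu(4\pi)^\sigma}\int_0^\infty w^{-\kappa-1}R_N(w)\,dw.\tag{24}$$

The integrand has the sign $(-1)^N$. It is not identically zero, since $G$ is positive and decays at infinity, and so is not a polynomial. Thus $\epsilon_D$ has the sign $(-1)^{N-1}$, which is the sign of $\sin\pi\kappa$. This completes the proof of Eq. (3).

Table 1 lists some cases. For $\alpha=2$ and $D=4$ the energy is negative for $n=1,2,3$, in agreement with the three values found in Ref. [4] at $q=\frac12$.

| $D$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\alpha=2,\ n=1$ | + | pole | − | − | − | pole | + | + | + | pole | − |
| $\alpha=4,\ n=1$ | + | − | − | − | + | + | + | − | − | − | + |
| $\alpha=6,\ n=1$ | + | − | − | pole | + | + | − | − | − | + | + |
| $\alpha=2,\ n=3$ | | | − | pole | + | + | + | pole | − | − | − |
| $\alpha=4,\ n=3$ | | | − | + | + | + | − | − | − | + | + |
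| $\alpha=6,\ n=3$ | | | − | + | + | pole | − | − | + | + | + |

*Table 1: The sign of the Casimir energy given by Eq. (3), for arbitrary couplings $v_j>0$.*

## VI. The Casimir energy of a spherical soft cavity

Let $V=|\vec x|^\alpha$ in $n$ variables, with $\alpha\ge2$. The heat trace no longer factorizes, but we can show directly that $G$ is enveloped up to order $2$.

The components of the loop in Eq. (6) are independent Gaussian processes with covariance

$$\mathcal C(s-s')=\sum_{k\ne0}\frac{e^{2\pi ik(s-s')}}{2\pi^2k^2}.$$

This kernel is positive semidefinite, annihilates constants, and has $\mathcal C(0)=\frac16$. Write $V_s=V(x+\sqrt w\,b_s)$ and

$$I(U)=\int|\nabla U|^2e^{-U}d^nx=\int\Delta U\,e^{-U}d^nx.$$

Differentiating Eq. (6) and using Gaussian integration by parts, we get

$$(4\pi)^{n/2}G'(w)=-\frac1{12}\,\mathbb E\,I(U)+\frac12\,\mathbb E\int d^nx\,e^{-U}\int_0^1\!\!\int_0^1\mathcal C(s-s')\,\nabla V_s\cdot\nabla V_{s'}\,ds\,ds'.\tag{25}$$

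These steps are justified because $V$ is $C^2$, its derivatives grow polynomially, and $e^{-U}\le e^{-V}$. The last term of Eq. (25) is nonnegative, which is a path-integral form of the Falk–Bruch bound [20].

The geometric input is the inequality $I(U)\le I(V)$, valid for every loop. To prove it, note that $\varrho=U^{1/\alpha}$ is the $L^\alpha[0,1]$ norm of $s\mapsto|x+\sqrt w\,b_s|$. Hence $\varrho$ is convex, $|\nabla\varrho|\le1$, and $\varrho(x)\ge|x|$. The set $\{\varrho\le r\}$ is therefore a convex subset of the ball of radius $r$, and its surface area is at most that of the ball. By the coarea formula,

$$I(U)\le\int\alpha^2\varrho^{2\alpha-2}e^{-\varrho^\alpha}|\nabla\varrho|\,d^nx
=\int_0^\infty\alpha^2r^{2\alpha-2}e^{-r^\alpha}\operatorname{Area}\,\partial\{\varrho\le r\}\,dr\le I(V).$$

Put $g_1=-(4\pi)^{-n/2}I(V)/12<0$. Eq. (25) now gives $G'\ge g_1$, and so $R_2\ge0$.

We also need $G'-g_1=O(w)$. In the last term of Eq. (25) we may replace $\nabla V_s$ by $\nabla V_s-\nabla V(x)$, and likewise for $s'$. That term is therefore $O(w)$. For the first term we use $|\nabla U|^2\ge2\nabla U\cdot\nabla V-|\nabla V|^2$ and integrate by parts:

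$$I(V)-I(U)\le\int(2\Delta V-|\nabla V|^2)(e^{-V}-e^{-U})\,d^nx\le2\int\Delta V\,e^{-V}(U-V)\,d^nx.$$

Since $b$ has zero mean, Taylor's theorem gives

$$U-V\le\mathrm{const}\;w\,\|b\|_\infty^2\,\big(|x|+\sqrt w\,\|b\|_\infty\big)^{\alpha-2}.$$

The expectation of $I(V)-I(U)$ is thus $O(w)$, and $R_2=O(w^2)$. Together with Eq. (7), this establishes Eq. (19) with $\kappa_*=2$.

By Eqs. (23) and (24), **the sign law (3) holds for $\kappa<2$ for every potential $\sum_jv_j|\vec x_j|^\alpha$ with $\alpha\ge2$**, where the $\vec x_j$ are disjoint groups of coordinates. In four dimensions,

$$\kappa=2-\frac{4-n}{\alpha+2}\in(1,2),\qquad n=1,2,3.$$

Consequently every planar, cylindrical or spherical power-law cavity with $\alpha\ge2$ has a finite, negative Casimir energy in $D=4$.

## VII. Final remarks

We have obtained the sign of the Casimir energy for a family of soft boundaries without knowing their eigenfrequencies. In the range covered by Eq. (3), the sign depends only on $D$, $n$ and $\alpha$. Unlike the sign for a hard box, it cannot be changed by deforming the aspect ratios.

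For even $\alpha$, the sign is periodic in $D$ with period $4(\alpha+2)/\gcd(\alpha,8)$, and both signs recur. There is therefore no critical dimension for any even exponent and any fixed number of confined directions. The period $8$ visible in the table of Ref. [4] is the harmonic case; quartic walls have period $6$.

The argument also shows that, for even $\alpha$, the spectral zeta function of the potential (1) has no negative real zeros other than those forced by $1/\Gamma$ at the negative integers. This extends a familiar property of the Riemann zeta function.

For a spherical cavity in $D=4$, scaling and Section VI give $\epsilon_4=-\mathrm{const}/R$, where $R=v^{-1/(\alpha+2)}$ and the constant is positive. This is the sign that Casimir's model of the electron requires. It was found for the harmonic cavity in Ref. [2], and other soft spheres were proposed as a problem in Ref. [4]. We have established it for every $\alpha\ge2$, although only for a scalar field.

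The quantity studied here is the total energy of Refs. [2,4], which includes the self-energy of the walls. Its sign describes the response to a dilation of the potential. A positive value therefore does not conflict with the attraction between rigid mirror-image bodies [21].

Several cases remain open. We have not treated exponents $\alpha<2$, unequal exponents, or several semihard directions. We make no claim for non-even $\alpha$ when $\kappa\ge\alpha+\frac12$, or for anharmonic spherical cavities when $\kappa\ge2$.

## References

[1] F. Caruso, N.P. Neto, B.F. Svaiter and N.F. Svaiter, *Phys. Rev. D* **43**, 1300 (1991).

[2] A.A. Actor and I. Bender, *Phys. Rev. D* **52**, 3581 (1995).

[3] L.C. de Albuquerque, *Phys. Rev. D* **55**, 7754 (1997).

[4] F. Caruso, R. De Paola and N.F. Svaiter, "Zero-point energy of massless scalar fields in the presence of soft and semihard boundaries in D dimensions", hep-th/9807043.

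[5] D. Fermi and L. Pizzocchero, "Local zeta regularization and the scalar Casimir effect III", arXiv:1505.01651.

[6] J.D. Bouas, S.A. Fulling, F.D. Mera, K. Thapa, C.S. Trendafilova and J. Wagner, "Investigating the spectral geometry of a soft wall", arXiv:1106.1162.

[7] S.W. Murray *et al.*, "Vacuum energy density and pressure near a soft wall", arXiv:1512.09121.

[8] A. Shayit, S.A. Fulling, T.E. Settlemyre and J. Merritt, "Vacuum energy density and pressure inside a soft wall", arXiv:2107.10439.

[9] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, Amsterdam, North-Holland, 1975.

[10] A. Voros, *Nucl. Phys. B* **165**, 209 (1980); *Ann. Inst. H. Poincaré A* **39**, 211 (1983); "Exact sum rules for spectral zeta functions of homogeneous 1D quantum oscillators, revisited", arXiv:2206.14482.

[11] P. Dorey and R. Tateo, "Anharmonic oscillators, the thermodynamic Bethe ansatz, and nonlinear integral equations", hep-th/9812211.

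[12] H. Shu and J. Yang, "Partition functions of Hermitian and PT-symmetric oscillators from integrable models", arXiv:2608.06047.

[13] V.E. Zakharov and L.D. Faddeev, *Funct. Anal. Appl.* **5**, 280 (1971).

[14] E. Wigner, *Phys. Rev.* **40**, 749 (1932); J.G. Kirkwood, *Phys. Rev.* **44**, 31 (1933); for homogeneous potentials, S.G. Matinyan and B. Müller, quant-ph/0602041.

[15] S. Golden, *Phys. Rev.* **137**, B1127 (1965); C.J. Thompson, *J. Math. Phys.* **6**, 1812 (1965); K. Symanzik, *J. Math. Phys.* **6**, 1155 (1965).

[16] A.P. Veselov and J.P. Ward, "On the real zeroes of the Hurwitz zeta-function and Bernoulli polynomials", math/0205183; T. Matsusaka, *Acta Arith.* **183**, 53 (2018).

[17] B. Simon, *Functional Integration and Quantum Physics*, New York, Academic Press, 1979.

[18] R.L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed., Berlin, de Gruyter, 2012, Chapters 1 and 3.

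[19] A.Yu. Popov and A.M. Sedletskii, *J. Math. Sci.* **190**, 209 (2013).

[20] H. Falk and L.W. Bruch, *Phys. Rev.* **180**, 442 (1969).

[21] O. Kenneth and I. Klich, *Phys. Rev. Lett.* **97**, 160401 (2006).
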